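\documentclass[aps,prd,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Axial-vector structures $bb\overline{c}\overline{c}$ beyond the leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The QCD sum rule for the color-triplet axial-vector tetraquark
$T_1=bb\overline{c}\overline{c}$ is extended by the Coulomb corrections of
orders $\alpha_s$ and $\alpha_s^2$, with triplet-sextet mixing included. The
correlator is normalized to those of the $B_c$ and $B_c^*$ mesons. In this
ratio the exponential dependence on the quark masses and the leading gluon
condensate cancel exactly, and the Coulomb terms nearly cancel. Positivity then
gives bounds which contain no continuum threshold. In the Borel window used
earlier, a pole at the published mass $12715~\mathrm{MeV}$ can carry at most
about $23\%$ of the correlator instead of $57\%$, and a strongly stable state
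at most $17\%$. A dominant ground-state pole, if it exists, must obey
$12.85~\mathrm{GeV}\leq m_1\leq 12.96~\mathrm{GeV}$, with an estimated error of
$0.06~\mathrm{GeV}$ at each end. A first-order bound is also obtained for the
sextet state $T_2$. The leading connected sum rule for the process
$T_1\to B_c^-B_c^{*-}$ is derived in closed form. Under the pole hypothesis it
gives $\Gamma(T_1)\approx 13~\mathrm{MeV}$ within a factor of two. Decays to
$B_c^{*-}B_c^{*-}$ are restricted by Bose symmetry to the $D$ wave.
\end{abstract}

\maketitle

\section{Introduction}

The structures seen in the $J/\psi J/\psi$ mass spectrum \cite{LHCb} have made
mesons built of four heavy quarks an experimental subject. Among such systems
$bb\overline{c}\overline{c}$ is special, because none of its constituents can
annihilate strongly. An axial-vector state with this content is stable against
strong decays if it lies below the $B_c^-B_c^{*-}$ threshold.

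Predictions for this channel disagree. Numerical studies of the color-Coulomb
problem find binding only for quark mass ratios well above $m_b/m_c$
\cite{Czarnecki,Assi}. A recent potential model places the lowest compact
$1^+$ level at $12931~\mathrm{MeV}$, with fall-apart widths of at most several
MeV for such levels \cite{Zhong}. A complex scaling analysis finds resonances
only above $13.3~\mathrm{GeV}$ \cite{Zhu}. The moment sum rules of
Ref.~\cite{Wang}, on the contrary, predict stable states.

The most detailed sum rule (SR) study is that of Agaev, Azizi and Sundu
\cite{AAS}. For a color-triplet state $T_1$ and a color-sextet state $T_2$ they
obtained the masses $(12715\pm86)~\mathrm{MeV}$ and
$(13383\pm92)~\mathrm{MeV}$, and the widths $(44.3\pm8.8)~\mathrm{MeV}$ and
$(82.5\pm13.7)~\mathrm{MeV}$.

Both SR calculations are of zeroth order in perturbative gluon exchange,
although Coulomb exchange is large near a heavy-quark threshold. Radiative
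corrections are known for tetraquarks of a single flavor \cite{Chao}, but we
know of none for $bb\overline{c}\overline{c}$. In addition, the masses in
Ref.~\cite{AAS} depend on a continuum threshold $s_0$, and the widths come from
factorizable diagrams. As Lucha, Melikhov and Sazdjian have stressed, such
diagrams cannot determine a fall-apart coupling \cite{LMS}.

In the present article we address these three points. We compute the Coulomb
corrections, replace the continuum model by positivity, and evaluate the first
connected contribution to the decay amplitude.

The tools are known. We use point-to-point correlators \cite{Shuryak},
nonrelativistic exponential moments \cite{Bell,Voloshin}, ratios of sum rules
\cite{Narison}, and positivity constraints in the spirit of Ref.~\cite{Steele}.
The new results are the four-quark coefficients in Eqs.~(\ref{eq:k1}),
(\ref{eq:k2}) and (\ref{eq:R2}), the connected term in Eq.~(\ref{eq:Fdot}),
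and the predictions drawn from them. All numbers follow by direct evaluation of
the displayed formulas.

The article has the following structure. The correlators are calculated in
Sec.~\ref{sec:OPE}, and the masses and current couplings are bounded in
Sec.~\ref{sec:Mass}. Decays are treated in Sec.~\ref{sec:Width}.
Section~\ref{sec:Conc} contains the conclusions and the limitations of the
analysis.

\section{Correlation functions of $T_1$ and $T_2$}
\label{sec:OPE}

We take the currents of Ref.~\cite{AAS},
\begin{align}
J^1_\mu&=[b_a^TC\sigma_{\mu\nu}\gamma_5b_b]
[\overline{c}_a\gamma^\nu C\overline{c}_b^T],\notag\\
J^2_\mu&=[b_a^TC\gamma_\mu\gamma_5b_b][\overline{c}_aC\overline{c}_b^T].
\end{align}
Source and sink are placed at the same spatial point and separated by a
Euclidean time $\tau$:
\begin{equation}
G_i(\tau)=\frac13\sum_{l=1}^3
\langle0|J^i_l(0)e^{-H\tau}J^{i\dagger}_l(0)|0\rangle .
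\end{equation}
The function $G_V$ is defined in the same way for $\overline{c}\gamma_lb$, and
$G_P$ is the correlator of $\overline{c}\gamma_0\gamma_5b$. The quantities to
be computed are
\begin{equation}
R_i(\tau)=\frac{3\,G_i(\tau)}{8\,G_P(\tau)G_V(\tau)} .
\label{eq:R}
\end{equation}

\subsection{Free quarks}

In the Dirac representation the free propagator at this separation is
diagonal. The moduli of its large and small entries are $s_Q$ and $\eta_Qs_Q$,
where
\begin{equation}
s_Q=\frac{m_Q^2(K_1+K_2)}{4\pi^2\tau},\qquad
\eta_Q=\frac{K_2-K_1}{K_2+K_1},
\end{equation}
and the Bessel functions are taken at $m_Q\tau$. Hence
$G_P=G_V=6s_bs_c(1+\eta_b\eta_c)$.

A diquark trace equals $2s_Q^2(1+\eta_Q^2)$ for a block-diagonal Dirac matrix,
and $4s_Q^2\eta_Q$ for a block-off-diagonal one. In $J^1_l$ the two terms with
spatial $\nu$ are of the first type for both flavors. The term with $\nu=0$
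and the current $J^2_l$ are of the second type. Color and quark exchange give
the factors $2(9-3)=12$ for $J^1$ and $2(9+3)=24$ for $J^2$. Thus
\begin{align}
G_1&=96s_b^2s_c^2\left[(1+\eta_b^2)(1+\eta_c^2)+2\eta_b\eta_c\right],\notag\\
G_2&=384s_b^2s_c^2\,\eta_b\eta_c ,
\label{eq:free}
\end{align}
and, with exact relativistic kinematics,
\begin{equation}
R_1^{(0)}=1+\frac{\eta_b^2+\eta_c^2}{(1+\eta_b\eta_c)^2},\quad
R_2^{(0)}=\frac{4\eta_b\eta_c}{(1+\eta_b\eta_c)^2}.
\end{equation}

\subsection{Coulomb corrections for the current $J^1$}

Interactions are included at leading order in the quark velocity. We label the
quarks by $1,2$ and the antiquarks by $3,4$. The potential is
\begin{equation}
V=-\hat\alpha\sum_{i<j}\frac{\mathcal{C}_{ij}}{r_{ij}},\quad
\hat\alpha=\frac43\alpha_s,\quad
\mathcal{C}_{ij}=-\frac34\mathbf{T}_i\cdot\mathbf{T}_j ,
\end{equation}
where $\mathbf{T}_i$ are the color generators. In the basis
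$(\overline{\mathbf3}\otimes\mathbf3,\ \mathbf6\otimes\overline{\mathbf6})$
one has $\mathcal{C}_{12}=\mathcal{C}_{34}=\mathrm{diag}(\frac12,-\frac14)$ and
\begin{equation}
\mathcal{C}_{13}=\mathcal{C}_{24}=\frac18
\begin{pmatrix}2&3\sqrt2\\3\sqrt2&5\end{pmatrix}.
\end{equation}
The matrices $\mathcal{C}_{14}=\mathcal{C}_{23}$ differ from this one by the
sign of the off-diagonal entries.

Let $x_Q=m_Q/(m_b+m_c)$ and $\mu=x_bm_c$. The expansion parameter is
$\lambda=\hat\alpha\sqrt{\mu\tau}$. For a pair $p$ with reduced mass $\mu_p$ we
put $n_p=\sqrt{\mu_p/\mu}$. Then $n_p=1$ for the four $b\overline{c}$ pairs,
and
\begin{equation}
n_{12}=(2x_c)^{-1/2},\qquad n_{34}=(2x_b)^{-1/2}.
\end{equation}

The ratio of $G_1$ to its free value is the triplet matrix element of the
time-ordered exponential of $-\int V dt$, averaged over four independent
Gaussian paths. At times $s\tau\leq s'\tau$, each Cartesian component of path
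$i$ has the covariance $\tau s(1-s')/m_i$.

For Gaussian three-vectors with component variances $\sigma^2$, $\sigma'^2$
and correlation coefficient $\xi$,
\begin{equation}
\Big\langle\frac1r\Big\rangle=\sqrt{\frac2\pi}\frac1\sigma,\qquad
\Big\langle\frac1{rr'}\Big\rangle=\frac{2}{\pi\sigma\sigma'}
\frac{\arcsin\xi}{\xi}.
\end{equation}
One exchange in the pair $p$ therefore contributes
$\sqrt{2\pi}\lambda\,n_p\mathcal{C}_p$.

For two exchanges, in the pairs $p$ and $q$, we substitute
$s=1/(1+e^{-2u})$. Then $ds/\sqrt{s(1-s)}=du/\cosh u$ and
$\xi^2=\rho_{pq}e^{-2d}$, where $d=u'-u$. Here $\rho_{pp}=1$, while
$\rho_{pq}=\mu_p\mu_q/m_i^2$ for pairs sharing the particle $i$, and
$\rho_{pq}=0$ for disjoint pairs. The required integrals are
\begin{align}
\int_{-\infty}^{\infty}\frac{du}{\cosh u\cosh(u+d)}&=\frac{2d}{\sinh d},\notag\\
\int_0^\infty\frac{2y\,e^{-2ny}}{\sinh y}\,dy&=\psi'(n+\tfrac12),
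\end{align}
where $\psi'$ is the trigamma function. Expanding the arcsine, we find the
second-order term
\begin{equation}
\lambda^2\sum_{p,q}n_pn_q\langle\mathcal{C}_p\mathcal{C}_q\rangle
\left[\pi+g(\rho_{pq})\right],
\label{eq:second}
\end{equation}
with
\begin{align}
g(\rho)&=\frac2\pi\sum_{n\geq1}\binom{2n}{n}
\frac{\psi'(n+\frac12)}{4^n(2n+1)}\rho^n\notag\\
&=0.0992\rho+0.0234\rho^2+0.0094\rho^3+\cdots .
\end{align}
For a single color-singlet pair this agrees with the known series
\cite{Voloshin}
\begin{equation}
1+\sqrt{2\pi}\lambda+\frac{\pi^2}{3}\lambda^2
+\sqrt{2\pi}\,\zeta(3)\lambda^3+\cdots ,
\label{eq:meson}
\end{equation}
which requires $g(1)=\pi^2/3-\pi=0.1483$.

The matrix $\sum_pn_p\mathcal{C}_p$ is diagonal. The term $\pi$ in
Eq.~(\ref{eq:second}) is therefore half the square of the first order, and
drops out of the logarithm. The triplet matrix elements needed for the rest are
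\begin{align}
\langle\mathcal{C}_{13}^2\rangle&=\tfrac{11}{32},&
\langle\mathcal{C}_{13}\mathcal{C}_{14}\rangle&=-\tfrac{7}{32},\notag\\
\langle\mathcal{C}_{12}^2\rangle&=\tfrac14,&
\langle\mathcal{C}_{12}\mathcal{C}_{13}\rangle&=\tfrac18 .
\end{align}
The first line includes the intermediate sextet.

Among the ordered choices $p\neq q$, four consist of two $b\overline{c}$ pairs
with a common quark, and four of two such pairs with a common antiquark. They
have $\rho=x_c^2$ and $\rho=x_b^2$, respectively. Eight choices combine $(12)$
with a $b\overline{c}$ pair and have $\rho=x_c/2$. Eight more combine $(34)$
with such a pair and have $\rho=x_b/2$. Subtracting twice the logarithm of
Eq.~(\ref{eq:meson}), we obtain
\begin{equation}
R_1=R_1^{(0)}\exp\left[\kappa_1\lambda+\kappa_2\lambda^2+O(\lambda^3)\right],
\label{eq:R1}
\end{equation}
where
\begin{align}
\kappa_1={}&\sqrt{2\pi}\left(\frac{n_{12}+n_{34}}{2}-1\right),\label{eq:k1}\\
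\kappa_2={}&\frac18\left(\frac{1}{x_bx_c}-5\right)g(1)
-\frac78\left[g(x_b^2)+g(x_c^2)\right]\notag\\
&+n_{12}\,g(x_c/2)+n_{34}\,g(x_b/2).\label{eq:k2}
\end{align}

We use the pole-type masses $m_b=4.8~\mathrm{GeV}$ and $m_c=1.5~\mathrm{GeV}$.
The four terms of $\kappa_2$ are then $0.0095$, $-0.0646$, $0.0176$ and
$0.0339$, so that
\begin{equation}
\kappa_1=0.325,\qquad\kappa_2=-0.004 .
\end{equation}
The corresponding coefficients in $\ln G_1$ are $5.34$ and $0.29$. At
$\lambda=0.7$ the Coulomb terms multiply $G_1$ by about $50$, but $R_1$ only by
$1.25$.

The Pauli principle admits just one derivative-free nonrelativistic operator
with $J^P=1^+$. Equations (\ref{eq:k1}) and (\ref{eq:k2}) therefore hold for
any local axial-vector current, or mixture of currents, with a nonvanishing
static limit.

\subsection{Gluon condensate}

A constant chromoelectric field enters at second order through
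$(\sum_i\mathbf{T}_i\int\mathbf{x}_i\,dt)^2$. On a color singlet this operator
equals $\frac43\sum_p\mathcal{C}_p(\int\mathbf{r}_p\,dt)^2$, and the path
average of the last square is $\tau^3/4\mu_p$. Each pair thus gives the
relative correction $-\delta_G\,\mathcal{C}_p/n_p^2$, where
\begin{equation}
\delta_G=\frac{\pi^2\tau^3}{144\mu}
\Big\langle\frac{\alpha_s}{\pi}G^2\Big\rangle
\end{equation}
is the meson value \cite{Bell}. In the triplet state
\begin{equation}
\sum_p\langle\mathcal{C}_p\rangle/n_p^2=1+x_c+x_b=2 .
\end{equation}
This is exactly the contribution of two mesons, so the condensate cancels in
$R_1$.

\subsection{The current $J^2$}

In the nonrelativistic limit the $bb$ factor of $J^2_l$ is proportional to
$(\mathbf{p}_1+\mathbf{p}_2)_l
+i[(\mathbf{p}_2-\mathbf{p}_1)\times\boldsymbol{\sigma}]_l$, and the
$\overline{c}\overline{c}$ factor to
$\boldsymbol{\sigma}\cdot(\mathbf{p}_4-\mathbf{p}_3)$. After the spin sums, a
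source-sink product of gradients $\nabla\cdot\nabla'$ acts on each of two
coordinates. The first is the $bb$ center of mass, with weight $1/3$, or the
$bb$ relative coordinate, with weight $2/3$. The second is the
$\overline{c}\overline{c}$ relative coordinate.

For a coordinate of unit mass with end points $\mathbf{y}$, $\mathbf{y}'$, an
insertion at time $s\tau$ gives the kernel
$e^{-(\mathbf{y}-\mathbf{y}')^2/2\tau}U((1-s)\mathbf{y}+s\mathbf{y}')$. Here
$U$ is the potential smeared with the variance $\sigma_y^2=\tau s(1-s)$.
Acting with $\frac{\tau}{3}\nabla\cdot\nabla'$ at the origin, we get
\begin{equation}
\left(1+\tfrac13\sigma_y^2\nabla^2\right)U
=\Big(1+\tfrac23\,\sigma_y^2\frac{\partial}{\partial\sigma_y^2}\Big)U .
\end{equation}

Let the two coordinates supply fractions $w$ and $w'$ of the variance of
$\mathbf{r}_p$. The Coulomb term of this pair is then multiplied by
$1-(w+w'-ww')/3$. For the condensate $U$ is replaced by
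$[\tau^2(\mathbf{y}+\mathbf{y}')^2+\tau^3]/4$, and the factor is $1+2(w+w')$.

A $b\overline{c}$ pair has $(w,w')=(x_c/2,x_b/2)$. The pair $(12)$ has
$(2/3,0)$ on average, and $(34)$ has $(0,1)$. With the sextet color factors,
the first-order result is
\begin{align}
\ln\frac{R_2}{R_2^{(0)}}={}&\sqrt{2\pi}\lambda
\left(\frac1{12}+\frac{5x_bx_c}{24}-\frac{7n_{12}}{36}
-\frac{n_{34}}{6}\right)\notag\\
&-\delta_G\left(3-\frac76x_c-\frac32x_b\right)\notag\\
={}&-0.741\lambda-1.58\,\delta_G .
\label{eq:R2}
\end{align}

\section{Mass and current coupling of $T_1$ and $T_2$}
\label{sec:Mass}

\subsection{Bound on the pole contribution}

A particle of mass $m$ enters our correlators through
\begin{align}
D_n(m,\tau)&=\int\frac{d^3p}{(2\pi)^32E}
\left(1+\frac{n\mathbf{p}^2}{3m^2}\right)e^{-E\tau}\notag\\
&=\frac{\sqrt m\,e^{-m\tau}}{2(2\pi\tau)^{3/2}}\,h_n(m\tau),
\end{align}
where
\begin{align}
h_n(z)&=\sqrt{2z/\pi}\,e^z\left[K_1(z)+nK_2(z)/z\right]\notag\\
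&\simeq1+\frac{8n+3}{8z}+\frac{15(16n-1)}{128z^2}.
\end{align}
The tetraquark contributes $\Lambda_i^2D_1$, where
$\langle0|J^i_\mu|T_i\rangle=\Lambda_i\epsilon_\mu$. The mesons $V=B_c^*$ and
$P=B_c$ contribute $f_V^2m_V^2D_1$ and $f_P^2m_P^2D_3$. States of the other
spin, which couple because the currents are not conserved, have only the
$\mathbf{p}^2$ term. Every contribution is positive, and it still decreases
with $\tau$ after multiplication by $\tau^{3/2}e^{m\tau}$.

For $M=P,V$ we write
\begin{equation}
G_M(\tau)=\frac{f_M^2m_M^{5/2}e^{-m_M\tau}}{2(2\pi\tau)^{3/2}}X_M(\tau).
\end{equation}
The $1S$ and $2S$ states, the latter denoted by primes, give
\begin{equation}
X_M=h_n(m_M\tau)+\frac{f_M'^2m_M'^{5/2}}{f_M^2m_M^{5/2}}
h_n(m_M'\tau)e^{-(m_M'-m_M)\tau}.
\label{eq:X}
\end{equation}

The pole contribution
$\mathrm{PC}_i(\tau)=\Lambda_i^2D_1(m_i,\tau)/G_i(\tau)$ cannot exceed unity.
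We apply this at a later time $\tau'>\tau$ and eliminate $\Lambda_i$:
\begin{equation}
\mathrm{PC}_i(\tau)\leq N_i(\tau)\,e^{(m_i-E_0)(\tau'-\tau)},
\label{eq:PC}
\end{equation}
where $E_0=m_P+m_V$ and
\begin{equation}
N_i=\Big(\frac{\tau}{\tau'}\Big)^{3/2}
\frac{[R_iX_PX_V](\tau')}{[R_iX_PX_V](\tau)}\,
\frac{h_1(m_i\tau)}{h_1(m_i\tau')}.
\end{equation}
No continuum model is involved. Any $\tau$-independent renormalization of the
currents cancels.

It is legitimate to use the truncated Eq.~(\ref{eq:X}) in this bound. All
omitted states, including $B_c\pi\pi$, lie at least $0.2~\mathrm{GeV}$ above
$m_V$. For $\tau'-\tau\geq2.5~\mathrm{GeV}^{-1}$, their part of $X_M$ falls to
less than $0.61$ of its initial value. The retained part keeps more than $0.74$
(see Table~\ref{tab:in}). Adding the omitted states can therefore only lower
$X_M(\tau')/X_M(\tau)$.

\subsection{Numerical analysis}

The meson masses are $m_P=6.2745~\mathrm{GeV}$, $m_V=6.339~\mathrm{GeV}$,
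$m_P'=6.871~\mathrm{GeV}$ and $m_V'=6.906~\mathrm{GeV}$
\cite{PDG,ATLAS,LHCb2S}. They give $E_0=12.6135~\mathrm{GeV}$. We take
$f_M'/f_M=0.7$, the value measured in both the $\psi$ and $\Upsilon$ families
\cite{PDG}. The QCD inputs are $\alpha_s=0.35\pm0.10$ and
$\langle\alpha_sG^2/\pi\rangle=0.012~\mathrm{GeV}^4$. We choose
$\tau'=5~\mathrm{GeV}^{-1}$, where $\delta_G=0.09$ is still small.

The Borel weight $e^{-(s-m^2)/M^2}$ equals $e^{-(\sqrt s-m)\tau}$ with
$\tau=(\sqrt s+m)/M^2$. For $\sqrt s\leq15~\mathrm{GeV}$, the window
$M^2=12$--$14~\mathrm{GeV}^2$ of Ref.~\cite{AAS} corresponds to
$\tau\simeq1.8$--$2.4~\mathrm{GeV}^{-1}$. Thus $\tau=2~\mathrm{GeV}^{-1}$
represents its center, whereas $\tau=2.5~\mathrm{GeV}^{-1}$ is more favorable
to a pole than any point of it.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lccc}
$\tau~(\mathrm{GeV}^{-1})$ & $2$ & $2.5$ & $5$\\ \hline
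$\eta_b$ & 0.0740 & 0.0599 & 0.0306\\
$\eta_c$ & 0.2100 & 0.1740 & 0.0934\\
$\lambda$ & 0.706 & 0.789 & 1.116\\
$R_1$ & 1.316 & 1.332 & 1.444\\
$10^2R_2$ & 3.54 & 2.24 & 0.432\\
$X_P$ & 1.543 & 1.407 & 1.148\\
$X_V$ & 1.336 & 1.254 & 1.082\\
$N_1$ & 0.173 & 0.276 & 1\\
$N_2$ & 0.0192 & 0.0491 & 1
\end{tabular}
\end{ruledtabular}
\caption{Ingredients of Eq.~(\ref{eq:PC}) for $\tau'=5~\mathrm{GeV}^{-1}$. The
dependence of $N_i$ on $m_i$ is negligible.}
\label{tab:in}
\end{table}

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lccc}
Pole mass & $\tau=2$ & $\tau=2.5$ & Ref.~\cite{AAS}\\ \hline
$m_1\leq E_0$ & 0.17 & 0.28 & --\\
$m_1=12.715~\mathrm{GeV}$ & 0.23 & 0.36 & 0.57\\
$m_1=12.800~\mathrm{GeV}$ & 0.30 & 0.44 & --\\
$m_2=13.383~\mathrm{GeV}$ & 0.19 & 0.34 & 0.50--0.65
\end{tabular}
\end{ruledtabular}
\caption{Upper bounds on the pole contribution ($\tau$ in
$\mathrm{GeV}^{-1}$), and the shares of the Borel sum rule assigned to the
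poles in Ref.~\cite{AAS}.}
\label{tab:out}
\end{table}

The results are collected in Tables~\ref{tab:in} and \ref{tab:out}. The
uncertainty of $N_1$ at $\tau=2.5~\mathrm{GeV}^{-1}$ is estimated as follows.
\begin{itemize}
\item The variation of $\alpha_s$ gives $3\%$.
\item The cubic term in the logarithm of Eq.~(\ref{eq:meson}) is
$0.017\lambda^3$. Twice this term, with no cancellation assumed, gives $3\%$.
\item A color-additive linear potential of slope $\sigma_L$ would add
$\sigma_L\sqrt{\pi\tau^3/8\mu}\,(2-\sum_p\langle\mathcal{C}_p\rangle/n_p)$ to
$\ln R_1$. For $\sigma_L=0.18~\mathrm{GeV}^2$ this gives $3\%$.
\end{itemize}
The running of $\alpha_s$, velocity corrections to gluon exchange, and higher
condensates have not been computed. To allow for them we assign a total error
of $15\%$, which is equivalent to $0.06~\mathrm{GeV}$ in the mass.

For comparison, $\mathrm{PC}_1=1/2$ at $m_1=12715~\mathrm{MeV}$ and
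$\tau=2~\mathrm{GeV}^{-1}$ would require $R_1(\tau')/R_1(\tau)\geq2.3$. The
calculated value is $1.10$. Even with the $2S$ mesons omitted altogether, the
bound rises only from $0.23$ to $0.31$. The published mass of $T_1$ is
therefore incompatible with the pole dominance assumed in its extraction. No
strongly stable state can dominate in this window either.

\subsection{Parameters of a dominant pole}

The SR mass without continuum subtraction is
\begin{align}
m_{\mathrm{eff}}(\tau)&=-\frac{d}{d\tau}\ln\left(\tau^{3/2}G_1\right)\notag\\
&=E_0+\frac{3}{2\tau}-\frac{d}{d\tau}\ln(R_1X_PX_V).
\end{align}
The functions $X_M$ and $R_1^{(0)}$ decrease, and $\kappa_2<0$. At our order,
therefore,
\begin{equation}
m_{\mathrm{eff}}(\tau)\geq E_0+\frac{3-\kappa_1\lambda}{2\tau}.
\end{equation}
The last term is positive for $\lambda<9$, far beyond the range of the
expansion. Once it is normalized to the physical mesons, this correlator does
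not yield a subthreshold mass of the kind reported in Ref.~\cite{Wang}.

We now adopt the two standard SR hypotheses: $T_1$ is the lowest state in
$G_1$, and $\mathrm{PC}_1\geq1/2$. The second is imposed only at
$\tau=2.5~\mathrm{GeV}^{-1}$.

The first hypothesis makes $\tau^{3/2}e^{m_1\tau}G_1$ decreasing, so that
$m_1\leq m_{\mathrm{eff}}(\tau')$. Numerically, in GeV,
\begin{equation}
m_{\mathrm{eff}}(\tau')=12.614+0.300-0.032+0.067+0.01 .
\end{equation}
The third and fourth terms come from $R_1$ and Eq.~(\ref{eq:X}). The last one
estimates the higher meson levels, which begin near $7.27~\mathrm{GeV}$
\cite{Godfrey}, with couplings like those of the $2S$ states.

The second hypothesis and Eq.~(\ref{eq:PC}) give
$m_1\geq E_0-\ln(2N_1)/(\tau'-\tau)$. Together,
\begin{equation}
12.85~\mathrm{GeV}\leq m_1\leq12.96~\mathrm{GeV},
\label{eq:m1}
\end{equation}
with an error of about $0.06~\mathrm{GeV}$ at each end. If dominance is
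required at $\tau=2~\mathrm{GeV}^{-1}$, the lower limit becomes
$12.97~\mathrm{GeV}$. Only the upper edge of the interval then survives, and
only within errors.

The current coupling obeys
$\Lambda_1^2\leq G_1(\tau')/D_1(m_1,\tau')$. We take
$f_P=f_V=0.45~\mathrm{GeV}$, at the upper end of the lattice results
\cite{HPQCD,Mathur}. At $m_1=12715~\mathrm{MeV}$ this gives
\begin{equation}
\Lambda_1\leq1.6~\mathrm{GeV}^5,
\end{equation}
against $(2.27\pm0.26)~\mathrm{GeV}^5$ in Ref.~\cite{AAS}. At
$m_1=12.90~\mathrm{GeV}$, positivity and dominance give
\begin{equation}
5.6~\mathrm{GeV}^{10}\leq\Lambda_1^2\leq6.4~\mathrm{GeV}^{10}.
\label{eq:L1}
\end{equation}
Unlike the mass bounds, these values are subject to an uncomputed matching
factor $1+O(\alpha_s)$.

For the sextet state, dominance requires
\begin{equation}
m_2\geq13.54~\mathrm{GeV}
\end{equation}
at $\tau=2.5~\mathrm{GeV}^{-1}$, and $m_2\geq13.70~\mathrm{GeV}$ at
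$\tau=2~\mathrm{GeV}^{-1}$. This result is less certain than
Eq.~(\ref{eq:m1}). It is of first order only, and it omits hard-gluon mixing of
$J^2$ with the derivative-free operator, which is not suppressed by
$\eta_b\eta_c$.

\section{Width of the tetraquark $T_1$}
\label{sec:Width}

We first verify that the general argument of Ref.~\cite{LMS} applies to the
three-point functions of Ref.~\cite{AAS}. Each trace there contains two
propagators which depend on $x$ and two which depend on $z=y-x$. The Fourier
phase is $e^{ip'z-iqx}$, so the two integrals separate.

One integral gives functions of $p'^2$ times tensors built from $p'$, and the
other does the same for $q$. Their contraction is a polynomial in
$2p'\cdot q=p^2-p'^2-q^2$. Local condensates add only constant tensors. The
Borel transform in $p^2$ at fixed $p'^2$ and $q^2$ therefore vanishes, and a
nonzero SR requires gluon exchange between the two mesons.

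\subsection{Process $T_1\to B_c^-B_c^{*-}$}

Let $|k\rangle$ be the antisymmetrized product of the $B_c^-$ and $B_c^{*-}$
states with relative momentum $\mathbf{k}$. Its energy is
$E_k=E_0+k^2/2\mu_R$, where $\mu_R\simeq(m_b+m_c)/2$. We consider
\begin{equation}
F(t)=\frac{\langle k|e^{-(H-E_k)t}J^{1\dagger}_l|0\rangle}
{\langle k|J^{1\dagger}_l|0\rangle}.
\end{equation}
Decay amplitudes are extracted from a similar slope on the lattice
\cite{Michael}. Inserting a complete set of states, we have
\begin{equation}
\frac{dF}{dt}=-\sum_n\frac{\langle k|H-E_k|n\rangle
\langle n|J^{1\dagger}_l|0\rangle}{\langle k|J^{1\dagger}_l|0\rangle}
e^{-(E_n-E_k)t}.
\label{eq:Fphys}
\end{equation}
At $E_k=m_1$ the term of a narrow $T_1$ does not depend on $t$. It contains the
decay amplitude $\mathcal{M}=\langle k|H-E_k|T_1\rangle$, and
$\Gamma=\mu_Rk|\mathcal{M}|^2/\pi$.

We next evaluate the denominator. By Eq.~(\ref{eq:free}), $J^1_l$ annihilates a
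normalized nonrelativistic state with the amplitude $\sqrt{96}\,\Psi(0)$. For
$|k\rangle$, antisymmetrization gives a factor $2$, color recoupling
$1/\sqrt3$, and spin recoupling $1/\sqrt2$. The meson wave functions satisfy
$|\varphi_M(0)|^2=f_M^2m_M/12$. Hence
\begin{equation}
|\langle k|J^{1\dagger}_l|0\rangle|^2=\frac49f_P^2f_V^2m_Pm_V .
\end{equation}
In the same normalization
$|\langle T_1|J^{1\dagger}_l|0\rangle|^2=\Lambda_1^2/2m_1$. Saturating
Eq.~(\ref{eq:Fphys}) by the pole, we find
\begin{equation}
\Gamma[T_1\to B_c^-B_c^{*-}]=\frac{8\mu_Rk}{9\pi}
\frac{f_P^2f_V^2m_Pm_Vm_1}{\Lambda_1^2}\Big(\frac{dF}{dt}\Big)^2 .
\label{eq:Gamma}
\end{equation}

On the QCD side the source is antisymmetric, so it suffices to keep the term of
$|k\rangle$ in which $(13)$ and $(24)$ are singlets. On this term
$\mathcal{C}_{13}=1$ and $\mathcal{C}_{14}=-\mathcal{C}_{12}$. Thus $H-E_k$
acts on it as
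\begin{equation}
-\hat\alpha\,\mathcal{C}_{12}
\left(\frac1{r_{12}}+\frac1{r_{34}}-\frac1{r_{14}}-\frac1{r_{23}}\right).
\end{equation}
At lowest order the triplet source sets $\mathcal{C}_{12}=1/2$, and the meson
wave functions can be taken at the origin.

After the time $t$, each vector $\mathbf{r}_p$ is Gaussian with variance
$t/\mu_p$. The plane wave of the two mesons cancels the factor
$e^{k^2t/2\mu_R}$. It also shifts each of the four vectors by
$\pm i\mathbf{v}t$, where $\mathbf{v}=\mathbf{k}/\mu_R$. A Gaussian centered at
a distance $d$ has $\langle1/r\rangle=\mathrm{erf}(d/\sqrt2\sigma)/d$, which we
continue to $d=ivt$. With $y=v\sqrt{\mu t/2}$ the result is
\begin{equation}
\frac{dF}{dt}=\frac{\hat\alpha}{2vt}
\left[\mathrm{erfi}(n_{12}y)+\mathrm{erfi}(n_{34}y)
-2\,\mathrm{erfi}(y)\right].
\label{eq:Fdot}
\end{equation}
It vanishes for $m_b=m_c$. At this order the decay is driven entirely by the
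difference of the quark masses.

For $m_1=12.90~\mathrm{GeV}$ we have $k=1.34~\mathrm{GeV}$ and $v=0.426$.
Equation~(\ref{eq:Fdot}) gives $57$, $55$, $54$ and $58~\mathrm{MeV}$ at
$t=1.5$, $2$, $2.5$ and $4~\mathrm{GeV}^{-1}$, so the SR is stable in $t$.
Taking $55~\mathrm{MeV}$ and $\Lambda_1^2=6.0~\mathrm{GeV}^{10}$ from
Eq.~(\ref{eq:L1}), we obtain
\begin{equation}
\Gamma[T_1\to B_c^-B_c^{*-}]\approx13~\mathrm{MeV}.
\label{eq:width}
\end{equation}
The decay constants and the matching factor of $J^1$ cancel between
Eqs.~(\ref{eq:L1}) and (\ref{eq:Gamma}). With the mass and coupling of
Ref.~\cite{AAS}, the same formulas give about $5~\mathrm{MeV}$ at
$t=2~\mathrm{GeV}^{-1}$, in place of $32.5~\mathrm{MeV}$.

The width scales roughly as $\alpha_s^2$, and we regard it as uncertain by a
factor of two. It is an estimate and not a bound, because the terms omitted
from Eq.~(\ref{eq:Fphys}) have no fixed sign.

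\subsection{Decay $T_1\to B_c^{*-}B_c^{*-}$}

For this final state positive parity requires an even orbital momentum $L$.
Bose symmetry then requires an even total spin $S$. With $J=1$ the only
possibility is $L=S=2$. This is the generalized Landau--Yang rule \cite{Keung}.

The vertex used in Ref.~\cite{AAS} is
\begin{equation}
f\,\epsilon^{\alpha\beta\gamma\zeta}\varepsilon^*_\alpha(p')
\epsilon_\beta(p)\varepsilon^*_\gamma(q)(p+p')_\zeta .
\end{equation}
We write $p+p'=\frac32p+\frac12(p'-q)$. The first part changes sign when the
identical mesons are exchanged and must be removed. In the tetraquark rest
frame the second part is nonzero only for one longitudinal and one transverse
meson. There are four such amplitudes, each of modulus $fk^2/m_V$. With the
factors $1/3$ for the initial spin and $1/2$ for identical particles,
\begin{equation}
\Gamma[T_i\to B_c^{*-}B_c^{*-}]=\frac{f^2k^5}{12\pi m_i^2m_V^2}.
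\end{equation}

To illustrate the effect, we keep the published masses and the published
couplings $f=0.37$ and $0.19$. The widths become $15~\mathrm{eV}$ for $T_1$ and
$6~\mathrm{keV}$ for $T_2$, instead of $11.8$ and $15.4~\mathrm{MeV}$.

Independently of these couplings, $T_1$ has total quark spin one, so its decay
to an $S=2$ state vanishes in the heavy-quark limit. To our accuracy
Eq.~(\ref{eq:width}) is therefore the full width of $T_1$.

\section{Concluding notes}
\label{sec:Conc}

We have calculated the correlator of the triplet axial-vector
$bb\overline{c}\overline{c}$ current through second order in Coulomb exchange,
including color mixing, and that of the sextet current through first order.
The large corrections to $G_1$ are almost entirely those already present in the
$B_c$ and $B_c^*$ correlators. This allowed us to use measured meson masses and
positivity in place of a continuum threshold.

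Neither the masses of Ref.~\cite{AAS} nor a strongly stable $T_1$ is compatible
with pole dominance in the Borel window of that work. If a ground-state pole
does dominate $G_1$, its mass is $12.85$--$12.96~\mathrm{GeV}$ and its width is
about $13~\mathrm{MeV}$. This interval contains the potential-model value of
Ref.~\cite{Zhong}.

These conclusions have the accuracy of a truncated expansion, and three limits
should be kept in mind. First, we have not proved that no bound state exists,
since a state weakly coupled to the currents satisfies Eq.~(\ref{eq:PC}).
Second, we have not shown that $T_1$ exists. Two noninteracting mesons, for
which $R_1$ is constant, would imitate a pole in nearly the same interval,
$12.88$--$12.99~\mathrm{GeV}$. The correlator is thus also compatible with the
absence of a low resonance found in Ref.~\cite{Zhu}. Third, the connected width
of $T_2$ remains to be computed.

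The prediction $R_1\simeq1.3$--$1.45$ for $\tau=0.4$--$1.0~\mathrm{fm}$, up to
the matching factor, does not rely on any pole hypothesis. It can be tested
directly in lattice QCD.

\end{document}
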